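\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ann}{Ann}
\makeatletter
\renewcommand\section{\@startsection{section}{1}{0pt}{-3ex}{-2ex}{\normalfont\bfseries}}
\makeatother
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{icor}{Corollary}
\newtheorem{iprop}{Proposition}
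\theoremstyle{definition}
\newtheorem{irem}{Remark}

\begin{document}
\title[Failure of the $n/d$ criterion]{Failure of the $n/d$ criterion for\\
locally weighted homogeneous hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a form of degree $d$ in $n$ variables which is annihilated by no linear vector field of nonzero trace. It is known that $-n/d$ is a root of the Bernstein-Sato polynomial of $f$ if $f$ defines a hyperplane arrangement or a projective hypersurface with weighted homogeneous isolated singularities. We show that the natural common generalization of these two theorems is false. For each $k\ges3$ we give an explicit cubic form in $n=6k-1$ variables which is locally weighted homogeneous with positive weights, is annihilated by no nonzero linear vector field, and has all its Bernstein-Sato roots in $\frac12\Z$. In its pole order spectral sequence the volume form is killed by a differential $\ddd^{(r)}$ with $r\ges(k+1)/3$. Hence local weighted homogeneity bounds neither the page of degeneration, nor the torsion order of the Brieskorn module, nor the order of generators of the annihilator of $f^s$.
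\end{abstract}
\maketitle

\part*{Introduction}
\noindent
Let $f$ be a reduced form of degree $d\ges3$ on $X=\C^n$, and $Z\subset\PP^{n-1}$ the hypersurface it defines. We write $b_f(s)$ for its Bernstein-Sato polynomial, and $\R_f$ for the set of roots of $b_f(-s)$. A polynomial vector field has {\it degree} $e$ if its coefficients are forms of degree $e+1$. The {\it trace} of a vector field of degree $0$ is its divergence.

The strong monodromy conjecture predicts that the poles of the $p$-adic and motivic zeta functions of $f$ give roots of $b_f(s)$. The only candidate pole which does not come from a point of $Z$ is $-n/d$. So one wants to know when $n/d\in\R_f$. M.~Saito proved that the pole order spectral sequence degenerates at $E_2$ when $Z$ has weighted homogeneous isolated singularities \cite[Theorem~2]{Sa1}. This has the following consequence.

\begin{ithm}[{\cite[Theorem~1]{Sa3}, \cite[Theorem~C]{BV}}]\label{T1}
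Suppose the singularities of $Z$ are isolated and weighted homogeneous. If all vector fields of degree $0$ annihilating $f$ have trace zero, then $n/d\in\R_f$.
\end{ithm}

We call this implication the {\it $n/d$ criterion}. For hyperplane arrangements it amounts to the $n/d$-conjecture of Budur, Musta\c t\u a and Teitler \cite{BMT}, proved by Walther \cite{Wa} in the tame case and by Davis and Yang \cite{DY} in general. (See \cite{BSZ} for further roots, obtained from log canonical models.) The criterion is the $\D$-module input in the cases of the strong monodromy conjecture treated in \cite{BV}, \cite{DY}, \cite{Sa3}. Arrangements and the hypersurfaces of Theorem~\ref{T1} both satisfy the condition
\par\medskip\noindent
(LWH)\quad At each point of $f^{-1}(0)$, the germ of $f$ is a weighted homogeneous polynomial with strictly positive weights in suitable analytic coordinates.
\par\medskip\noindent
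Such $f$ are also called {\it locally quasi-homogeneous}. It is natural to ask whether (LWH) alone implies the $n/d$ criterion. We show that it does not.

Fix an integer $k$, and put $m:=3k$. On $\C^{2m}$ with coordinates $x_1,\dots,x_m,y_1,\dots,y_m$, consider
\begin{equation}\label{1}
F:=\sum_{i=1}^mx_iy_i^2+g,\qquad g:=\sum_{j=1}^ky_{3j-2}\,y_{3j-1}\,y_{3j},\qquad\si:=\sum_{i=1}^my_i.
\end{equation}
Let $f_k$ be the restriction of $F$ to the hyperplane $X:=\{\si=0\}$. Thus $d=3$ and $n=6k-1$.

\begin{ithm}\label{T2}
For $k\ges3$, the cubic form $f=f_k$ has the following properties.
\begin{itemize}
\item[\rm(a)] It is irreducible and satisfies {\rm(LWH)}. More precisely, at each critical point it is analytically equivalent to the sum of a nondegenerate quadratic form and a cubic form in separate variables, where either summand may be absent.
\item[\rm(b)] No nonzero vector field of degree $0$ annihilates $f$.
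\item[\rm(c)] We have $\R_f\subset\frac12\Z$. In particular $n/d=2k-\frac13$ is not in $\R_f$, nor even in $\R_f+\Z$.
\end{itemize}
\end{ithm}

A variant in $11$ variables is given in Section~\ref{S12}.

The failure can be located in the pole order spectral sequence. Let $\om$ be the standard volume form of $X$. A vector field of degree $0$ with nonzero trace annihilating $f$ exists exactly when the class of $\om$ is killed by the first differential $\ddd^{(1)}$. We set $r(f):=r$ if this class is killed by $\ddd^{(r)}$, and $r(f):=\infty$ if it survives; see Section~\ref{S1}. For the hypersurfaces of Theorem~\ref{T1}, Saito's degeneration theorem says that $r(f)$ is $1$ or $\infty$. Under (LWH) it can be finite and arbitrarily large.

\begin{ithm}\label{T3}
For $k\ges3$ we have
\begin{equation}\label{2}
\frac{k+1}{3}\les r(f_k)\les\frac k2+1.
\end{equation}
\end{ithm}

Let $H_f:=\Omega^n/\ddd\bigl({\rm Ker}(\ddd f\wedge:\Omega^{n-1}\to\Omega^n)\bigr)$ be the Brieskorn module, on which $t$ acts as multiplication by $f$. Let $\D$ be the Weyl algebra of $X$.

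\begin{icor}\label{C1}
Let $p\ges1$ and $k\ges3p+3$. The cubic form $f=f_k$ satisfies {\rm(LWH)}, and yet\,{\rm:}
\begin{itemize}
\item[\rm(i)] its pole order spectral sequence has a nonzero differential $\ddd^{(r)}$ with $r\ges p+2$\,{\rm;}
\item[\rm(ii)] the class $[\om]\in H_f$ is $t$-torsion, but $t^p[\om]\ne0$\,{\rm;}
\item[\rm(iii)] the ideal $\Ann_{\D[s]}f^s$ is not generated by operators of order at most $p$.
\end{itemize}
\end{icor}

\begin{irem}\label{R1}
Under (LWH) the annihilator is generated in order one if the divisor is free \cite{CN} or tame \cite{Wa}, and \cite{Wa} contains an arrangement for which order one does not suffice. Individual examples with non-isolated singularities and no $E_2$-degeneration are computed in \cite{Sa2}, and examples where the volume form is a torsion class are given in \cite{Sh}. What Corollary~\ref{C1} adds is unboundedness under (LWH), already in degree three.
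\end{irem}

In view of Theorem~\ref{T2}, one may ask whether $f_k$ contradicts the strong monodromy conjecture. It does not, since the candidate pole $-n/d$ cancels.

\begin{iprop}\label{P1}
Over any $p$-adic field whose residue field has $q$ elements, the Igusa zeta function of $f_k$ is
\begin{equation}\label{3}
\frac{1-q^{-1}}{1-q^{-1-s}}\cdot\frac{1-q^{1-m}}{1-q^{1-m-2s}},
\end{equation}
and both $1$ and $\frac{m-1}{2}$ belong to $\R_{f_k}$.
\end{iprop}

\begin{irem}\label{R2}
Our results fall short of deciding the strong monodromy conjecture under (LWH). They show that it cannot be proved there by the dichotomy which works in \cite{BV}, \cite{DY}, \cite{Sa3}, where either $-n/d$ is a root or $f$ has a linear symmetry of nonzero trace. For $f_k$ neither alternative holds.
\end{irem}

The construction uses several known ideas. Functions $\sum_ix_ia_i(y)$ are a standard means of passing from an ideal to a hypersurface, see for instance \cite{Mu}. Our functional in Section~\ref{S7} is an explicit instance of the relation between their twisted de Rham cohomology and local cohomology \cite{DMSS}. Cancellations of candidate poles caused by variables which occur linearly are familiar from the theory of $B$-facets \cite{ELT}. The role of the term $g$ is to destroy the symmetry of $\sum_ix_iy_i^2$ on $X$ without changing the homotopy type of the Milnor fiber or the zeta function. Its block structure gives both the local normal forms and the lower bound in \eqref{2}.

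Part~1 translates $r(f)$ into a divergence equation. Part~2 determines the local singularities of $f_k$, and Part~3 estimates the degree of solutions of the divergence equation. The results above are proved in Part~4, and Part~5 contains the smaller example.

\numberwithin{equation}{section}

\part{Preliminaries}
\noindent
This part collects three general lemmas. In the first two, $f$ is any form of degree $d\ges3$.

\section{The volume form in the pole order spectral sequence}\label{S1}
The pole order spectral sequence is associated with the differentials $\ddd f\wedge$ and $\ddd$ on the polynomial forms $\Omega^\bullet$, see \cite[Section~2]{Sa1}. Its terms $M^{(r)}$ of top degree are successive quotients of $M^{(1)}=\Omega^n/\ddd f\wedge\Omega^{n-1}$. The number $r(f)$ is the least $r$ such that $\om$ vanishes in $M^{(r+1)}$.

Contraction with $\om$ identifies vector fields with $(n-1)$-forms. Under this identification $\ddd$ and $\ddd f\wedge$ become $\xi\mapsto\dv\xi$ and $\xi\mapsto\xi f$. So $r(f)\les r$ means that there are vector fields $\xi_j$ of degree $(j-1)d$, for $1\les j\les r$, with
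\begin{equation}\label{1.1}
\dv\xi_1=1,\qquad\xi_jf+\dv\xi_{j+1}=0\quad(1\les j<r),\qquad\xi_rf=0.
\end{equation}
(Other sign conventions only change the signs of the $\xi_j$.) Likewise $H_f$ is the quotient of the polynomial ring by the divergences of the vector fields annihilating $f$, and $[\om]$ is the class of $1$. Put
$$D_f(\xi):=\dv\xi+\xi f.$$

Let $\ep$ be the Euler field. If $\xi$ has degree $e$, then $\eta:=f\xi-\frac1d(\xi f)\,\ep$ satisfies
\begin{equation}\label{1.2}
\eta f=0,\qquad\dv\eta=f\dv\xi-\tfrac{n+e}{d}\,\xi f.
\end{equation}

\begin{lem}\label{L1.1}
For $r\ges1$ the following are equivalent\,{\rm:}
\begin{itemize}
\item[\rm(i)] $r(f)\les r$.
\item[\rm(ii)] The equation $D_f(\xi)=1$ has a solution whose coefficients are polynomials of degree at most $(r-1)d+1$.
\item[\rm(iii)] $t^{r-1}[\om]=0$ in $H_f$.
\end{itemize}
\end{lem}

\begin{proof}
The sum of the $\xi_j$ in \eqref{1.1} solves the equation in (ii). Conversely, the homogeneous components of a solution whose degrees are divisible by $d$ satisfy \eqref{1.1}. So (i) and (ii) are equivalent.

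Assume \eqref{1.1}. By \eqref{1.2}, the class $t[\dv\xi_j]$ is a constant multiple of $[\xi_jf]=-[\dv\xi_{j+1}]$ for $j<r$. Moreover $[\dv\xi_r]=0$. This gives (iii).

Assume (iii). Then there is $\eta$ of degree $(r-1)d$ with $\eta f=0$ and $\dv\eta=f^{r-1}$, so that $D_f(\eta)=f^{r-1}$. We also have
$$D_f(f^j\ep)=(n+jd)f^j+d\,f^{j+1}\qquad(0\les j\les r-2).$$
A linear combination of $\eta$ and these $f^j\ep$ gives (ii).
\end{proof}

\section{The annihilator of $f^s$}\label{S2}
The order of an element of $\D[s]$ means here its order in the derivations. The next lemma adapts to higher order an argument used for order one in \cite{Wa} and \cite{BV}.

\begin{lem}\label{L2.1}
Suppose $n/d\notin\R_f$, and $\Ann_{\D[s]}f^s$ is generated by operators of order at most $p$, where $p\ges1$. Then $t^p[\om]=0$.
\end{lem}

\begin{proof}
Grade $\D[s]$ by giving degrees $1,-1,0$ to the coordinates, the derivations $\dd_i$, and $s$. The annihilator is a graded ideal, so it has homogeneous generators $P_j$ of order at most $p$. The degree $0$ part of the functional equation reads
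$$b_f(s)-Pf=\textstyle\sum_jQ_jP_j,$$
with $P$ of degree $-d$ and each $Q_jP_j$ of degree $0$.

Every operator $Q$ can be written as $c(Q)+\sum_i\dd_iQ'_i$ with a unique polynomial $c(Q)$ in the coordinates and $s$. We have $c(QQ')=c(c(Q)Q')$. Since $P$ has negative degree, $c(P)=0$, and hence $c(Pf)=0$. Thus $P':=\sum_jc(Q_j)P_j$ satisfies $c(P')=b_f(s)$. This operator annihilates $f^s$, has degree $0$, and has order at most $p$.

Substitute $s=-\al$ with $\al:=n/d$. We can write $P'=b_f(-\al)-\sum_i\dd_iR_i$, where the $R_i$ have degree $1$ and order at most $p-1$. Then $R_if^{-\al}=\theta_if^{-\al-p+1}$, where $\theta:=\sum_i\theta_i\dd_i$ is a polynomial vector field of degree $(p-1)d$. The equation $P'f^{-\al}=0$ becomes
$$b_f(-\al)f^p=f\dv\theta-(\al+p-1)\,\theta f.$$
The right-hand side vanishes in $H_f$ by \eqref{1.2}, and $b_f(-\al)\ne0$.
\end{proof}

\section{Cancellation of squares}\label{S3}
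We write $\simeq$ for equivalence of holomorphic germs under coordinate changes. We need the uniqueness part of the splitting lemma for non-isolated singularities. This is well known; we recall a proof by Tougeron's method.

\begin{lem}\label{L3.1}
Let $h_1(a),h_2(a)$ be germs of order at least $3$, and $Q(b)=\sum_ib_i^2$. If $h_1+Q\simeq h_2+Q$, then $h_1\simeq h_2$.
\end{lem}

\begin{proof}
Write $h_1+Q=(h_2+Q)\circ\Psi$. The image of $\{b=0\}$ under $\Psi$ is tangent to the kernel of the Hessian, so it is a graph $b=\beta(a)$. Hence $h_1\simeq h_2+Q(\beta)$. Along this graph the fields $\Psi_*\dd_{b_i}$ annihilate $h_2+Q$, and their $\dd_b$-components form an invertible matrix. So the components of $\beta$ lie in the Jacobian ideal of $h_2$. With $v$ the gradient of $h_2$, we get $Q(\beta)={}^tvBv$ for a holomorphic matrix $B(a)$.

For a square matrix $C$, Taylor's formula gives
$$h_2(a+Cv)=h_2(a)+{}^tv\bigl(C+{}^tC\,S(a,C)\,C\bigr)v,$$
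where $S(0,C)=0$ because $h_2$ has order at least $3$. By the implicit function theorem, $C+{}^tCSC=B$ has a holomorphic solution $C(a)$ with $C(0)=B(0)$. The map $a\mapsto a+C(a)v(a)$ is tangent to the identity, and it transforms $h_2$ into $h_2+Q(\beta)$.
\end{proof}

\part{Local structure of the cubics}
\noindent
In this part and in Section~\ref{S6} we allow any $k\ges2$ and arbitrary coefficients in $g$:
$$g=\textstyle\sum_{j=1}^kc_j\prod_{i\in B_j}y_i,\qquad c_j\in\C^*,\quad B_j:=\{3j-2,\,3j-1,\,3j\}.$$
The $B_j$ are called {\it blocks}. As before $f=F|_X$. Its critical locus is $\{y=0\}$, since $\dd_{x_i}f=y_i^2$ and $f\in(y)^2$.

\section{Normal forms}\label{S4}
It is convenient to replace the constraint $\si=0$ by a multiplier $\la$. For $I\subset\{1,\dots,m\}$, put
$$G_I:=\sum_{i\in I}(x_iy_i^2+\la y_i)+\sum_{B_j\subset I}c_j\prod_{i\in B_j}y_i.$$
For the full index set this is $G:=F+\la\si$.

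Suppose $I\ne\emptyset$. Take $\si_I:=\sum_{i\in I}y_i$ as one of the linear coordinates, and let $f_I$ be the cubic form obtained from $G_I$ by setting $\si_I=0$. Then
\begin{equation}\label{4.1}
G_I=f_I+\si_I\la',
\end{equation}
where $\la'-\la$ is independent of $\la$ and vanishes on $\{y=0\}$. In particular $G$ is equivalent to the sum of $f$ and two squares of new variables.

\begin{prop}\label{P4.1}
Let $x^0\in\C^m$, and put $I:=\{i\mid x_i^0=0\}$. At the point $(x,y,\la)=(x^0,0,0)$, the germ of $G$ is equivalent to a sum of squares of new variables plus
\begin{itemize}
\item[\rm(i)] $G_I$, if $I\ne\emptyset$\,{\rm;}
\item[\rm(ii)] $\la^2$ or $\tau\la^2$ with $\tau$ a coordinate, if $I=\emptyset$.
\end{itemize}
Some of the coordinates may not occur in these expressions.
\end{prop}

\begin{proof}
Let $S$ be the complement of $I$. We may assume $S\ne\emptyset$.

{\it Step 1: splitting off squares.} The function $G$ is the sum of the $G_{B_j}$, which share only the variable $\la$. Let $B$ be a block meeting $S$, say $B=\{1,2,3\}$ with coefficient $c$. We claim that a coordinate change within this block, leaving $\la$ and the $x_i$ ($i\in S$) unchanged, gives
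\begin{equation}\label{4.2}
G_B=\sum_{i\in B\cap S}z_i^2+\sum_{i\in B\cap I}(x_iy_i^2+\la y_i)+\la^2\tau_B.
\end{equation}
Here $\tau_B$ is independent of the $z_i$, and equals $-\sum_{i\in B\cap S}1/(4x_i)$ when $y=\la=0$.

Apply the Morse lemma with parameters to the variables $y_i$ for $i\in B\cap S$. It gives the first two sums in \eqref{4.2}, plus the critical value $R$ of
$$\textstyle\sum_{i\in B\cap S}(x_iy_i^2+\la y_i)+c\,y_1y_2y_3$$
with respect to these variables.

If $|B\cap S|\ges2$, the critical point is the origin when $\la=0$, so its coordinates are divisible by $\la$. Thus $R=\la^2\tau_B$. The value of $\tau_B$ at $y=\la=0$ comes from the quadratic terms, and is the one stated.

If $B\cap S=\{1\}$, then $R=-(\la+cy_2y_3)^2/(4x_1)$. Set
$$u:=1-\frac{cy_3}{2x_1},\qquad y'_2:=uy_2,\qquad x'_2:=u^{-2}\Bigl(x_2-\frac{c^2y_3^2}{4x_1}\Bigr).$$
Then $x_2y_2^2+\la y_2+R=x'_2(y'_2)^2+\la y'_2-\la^2/(4x_1)$. This proves the claim.

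Summing over the blocks, we obtain
$$G=\textstyle\sum_{i\in S}z_i^2+G_I+\tau\la^2,\qquad\tau:=\sum_B\tau_B.$$
For $i\in S$, the variable $x_i$ does not occur in $G_I$, and $\dd_{x_i}\tau\ne0$ at our point. So we may replace one such $x_i$ by $\tau$ as a coordinate; its value $\tau_0$ at the point need not vanish. If $I=\emptyset$ we get (ii), absorbing $\sqrt\tau$ into $\la$ when $\tau_0\ne0$.

{\it Step 2: removing $\tau\la^2$ when $I\ne\emptyset$.} Work in the polynomial ring in $\la$ and the $x_i,y_i$ ($i\in I$). Let $\mm$ be the ideal of the origin, and $J$ the ideal generated by the $\dd_{x_i}G_I=y_i^2$ and the $\dd_{y_i}G_I$. We claim that
\begin{equation}\label{4.3}
\la^2\in\mm J.
\end{equation}
If $I$ contains no block, take any $i\in I$ and use
$$\la^2=(\la-2x_iy_i)\,\dd_{y_i}G_I+4x_i^2\,y_i^2.$$
If $I$ contains a block, say $\{1,2,3\}$, then $\dd_{y_1}G_I=\la+2x_1y_1+cy_2y_3$. Modulo $\mm J$ we get
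$$\la^2\equiv(2x_1y_1+cy_2y_3)^2\equiv4c\,x_1y_1y_2y_3\equiv2c\,y_2y_3\,(\dd_{y_1}G_I-\dd_{y_2}G_I)\equiv0.$$

By \eqref{4.3} there is a polynomial vector field $v$ in these variables which vanishes at the origin and satisfies $v\la=0$ and $vG_I=\la^2$. Since the origin is a zero of $v$, the flow $\exp(\tau v)$ is defined near the origin for $\tau$ near $\tau_0$, and is holomorphic in $\tau$. It satisfies
$$G_I\circ\exp(\tau v)=G_I+\tau\la^2.$$
This coordinate change gives (i).
\end{proof}

\section{Milnor monodromies}\label{S5}
The normal forms determine the monodromy eigenvalues at all points.

\begin{prop}\label{P5.1}
At every point of $f^{-1}(0)$, the eigenvalues of the monodromy on the Milnor cohomology of $f$ belong to $\{1,-1\}$.
\end{prop}

\begin{proof}
Adding the square of a new variable suspends the Milnor fiber and multiplies the eigenvalues on the reduced cohomology by $-1$, see \cite{Sak}. By \eqref{4.1} and Proposition~\ref{P4.1}, it is therefore enough to treat $\la^2$, $\tau\la^2$, and $G_I$ with $I\ne\emptyset$. The first two are immediate.

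The polynomial $G_I$ is weighted homogeneous, with weight $\frac13$ for $x_i,y_i$ and weight $\frac23$ for $\la$. So its Milnor fiber is $\{G_I=1\}$. For $y=0$ we have $G_I=0$. For fixed $y\ne0$, the function $G_I$ is a nonconstant affine function of $(x,\la)$. Hence the projection
$$\{G_I=1\}\to\C^I\setminus\{0\},\qquad(x,y,\la)\mapsto y,$$
is a bundle of affine spaces, and so a homotopy equivalence. The geometric monodromy covers multiplication by $e^{2\pi i/3}$ on $\C^I\setminus\{0\}$, which is homotopic to the identity.
\end{proof}

\part{The divergence equation}
\noindent
In this part we bound from above and from below the degree of a solution of $D_f(\xi)=1$.

\section{Construction of a solution}\label{S6}
The algebra $A:=\C[y_1,\dots,y_m]/(y_1^2,\dots,y_m^2)$ is the cohomology ring of $(\PP^1)^m$, and $\si$ is an ample class. By the hard Lefschetz theorem,
\begin{equation}\label{6.1}
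\si:A_{j-1}\to A_j\ \text{ is injective for }j\les\tfrac{m+1}2\text{ and surjective for }j\ges\tfrac{m+1}2.
\end{equation}
The vector field
$$E:=\textstyle\sum_iy_i\dd_{y_i}-2\sum_ix_i\dd_{x_i}$$
is tangent to $X$. On $X$ it satisfies
\begin{equation}\label{6.2}
\dv E=-(m+1),\qquad Ef=Eg=3g.
\end{equation}

\begin{prop}\label{P6.1}
We have $r(f)\les p:=\lfloor k/2\rfloor+1$.
\end{prop}

\begin{proof}
Since $3p\ges\frac{m+1}2$, it follows from \eqref{6.1} that $g^p=\sum_iu_i(y)\,y_i^2$ on $X$, with forms $u_i$ of degree $3p-2$. Together with \eqref{6.2}, this gives
$$D_f\bigl(\textstyle\sum_iu_i\dd_{x_i}\bigr)=g^p,\qquad D_f(g^jE)=(3j-m-1)\,g^j+3g^{j+1}\quad(0\les j<p).$$
The numbers $3j-m-1$ are nonzero, because $m$ is divisible by $3$. So a linear combination of these vector fields solves $D_f(\xi)=1$. Its coefficients have degree at most $3p-2$, and Lemma~\ref{L1.1} applies.
\end{proof}

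\section{A residue obstruction}\label{S7}
Here all $c_j$ are equal to $1$. Define a $\C[\la]$-linear map $\rho:\C[\la][[y]][x]\to\C[\la]$ by
$$\rho(x^\nu u):=(-1)^{|\nu|}\,\nu!\cdot\Bigl(\text{coefficient of }\textstyle\prod_iy_i^{2\nu_i+1}\text{ in }u\Bigr)$$
for $\nu\in\N^m$ and $u\in\C[\la][[y]]$. For every $\psi$ and every $i$,
\begin{equation}\label{7.1}
\rho(\dd_{x_i}\psi+y_i^2\psi)=0,\qquad\rho(\dd_{y_i}\psi+2x_iy_i\psi)=0.
\end{equation}
It suffices to check this for one pair of variables and $\psi=x^\nu\sum_ju_jy^j$. With $u_{-1}:=0$, the two expressions are
$$\bigl((-1)^{\nu-1}+(-1)^\nu\bigr)\,\nu!\,u_{2\nu-1},\qquad(-1)^\nu\bigl((2\nu+2)\,\nu!-2(\nu+1)!\bigr)\,u_{2\nu+2},$$
and both vanish.

For $\phi\in\C[x,y]$, put
$$\Phi(\phi):=\rho(\phi\,e^{g+\la\si})\in\C[\la].$$
For any polynomial vector field $\xi$ on $\C^{2m}$ and any $\phi$, we have
\begin{equation}\label{7.2}
\Phi(\dv\xi+\xi F)+\la\,\Phi(\xi\si)=0,\qquad\Phi(\si\phi)=\frac{\ddd}{\ddd\la}\Phi(\phi).
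\end{equation}
The first identity follows from \eqref{7.1}, and the second from the definition.

If $\phi$ is a monomial, then $\Phi(\phi)$ is a product of $k$ polynomials, one for each block. A block none of whose variables occurs in $\phi$ contributes the coefficient of $y_1y_2y_3$ in $\exp\bigl(y_1y_2y_3+\la(y_1+y_2+y_3)\bigr)$, which is $1+\la^3$. A monomial of degree less than $k$ misses some block. Therefore
\begin{equation}\label{7.3}
\Phi(1)=(1+\la^3)^k,\qquad\Phi(\phi)\in(1+\la^3)\,\C[\la]\ \text{ if }\deg\phi<k.
\end{equation}

\begin{prop}\label{P7.1}
If $D_{f_k}(\xi)=1$ and the coefficients of $\xi$ have degree at most $\delta$, then $\delta\ges k-1$.
\end{prop}

\begin{proof}
Choose a linear decomposition $\C^{2m}=X\oplus\C$, and extend $\xi$ so that it is independent of the last coordinate $\si$ and satisfies $\xi\si=0$. Then
$$\dv\xi+\xi F=1-\si\phi\qquad\text{with}\quad\deg\phi\les\delta+1.$$
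By \eqref{7.2} and \eqref{7.3}, the polynomial $W:=\Phi(\phi)$ is a primitive of $(1+\la^3)^k$. So for each cube root of unity $\zeta$,
$$W(-\zeta)=W(0)-\zeta\int_0^1(1-u^3)^k\,\ddd u.$$
The integral is positive, so these three values are distinct. Hence $W$ is not divisible by $1+\la^3$, and \eqref{7.3} gives $\delta+1\ges k$.
\end{proof}

\part{Proofs of the main results}
\noindent
In this part $f=f_k$ with $k\ges3$. Theorem~\ref{T3} is proved first, since it is used for Theorem~\ref{T2}(b).

\section{Proof of Theorem~\ref{T3}}\label{S8}
The upper bound is Proposition~\ref{P6.1}; in particular $r:=r(f)$ is finite. By Lemma~\ref{L1.1}, the equation $D_f(\xi)=1$ has a solution with coefficients of degree at most $3r-2$. Proposition~\ref{P7.1} gives $3r-2\ges k-1$, which is the lower bound.\qed

\section{Proof of Theorem~\ref{T2}}\label{S9}
(a) The critical locus $\{y=0\}$ has codimension $m-1>2$ in $X$, so $f$ is irreducible. At a critical point, the splitting lemma writes $f$ as a sum of squares plus a germ $h$ of order at least $3$ in the remaining variables. By \eqref{4.1}, the germ of $G$ is also $h$ plus a sum of squares.

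On the other hand, Proposition~\ref{P4.1} and \eqref{4.1} express $G$ as a sum of squares plus one of the cubic forms $f_I$, $\tau\la^2$, $0$. The number of squares is the rank of the Hessian in both expressions. By Lemma~\ref{L3.1}, $h$ is equivalent to this cubic form. So $f$ is locally weighted homogeneous with weights $\frac12$ and $\frac13$. At the noncritical points (LWH) is trivial.

\smallskip
(b) Let $\xi$ have degree $0$, with $\xi f=0$. Its flow preserves the critical locus, so each $\xi y_j$ is a linear form in $y$. Write $\xi x_i=\sum_ja_{ij}x_j+\ell_i(y)$. The coefficient of $x_j$ in $\xi f$ gives
$$\textstyle\sum_ia_{ij}y_i^2+2y_j\,\xi y_j=0\quad\text{on }X.$$
On $X\cap\{y_j=0\}$ the squares $y_i^2$ ($i\ne j$) are linearly independent. Indeed, a nonzero reducible diagonal quadratic form involves at most two variables, so it is not divisible by $\sum_{i\ne j}y_i$. Hence $a_{ij}=0$ for $i\ne j$, and $\xi y_j=-\frac12a_{jj}y_j$. Since $\si=0$ is the only linear relation among the $y_j$, all the $a_{jj}$ are equal. Thus, for a constant $c$,
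\begin{equation}\label{9.1}
\xi=cE+\textstyle\sum_i\ell_i\dd_{x_i},\qquad3c\,g+\sum_i\ell_iy_i^2=\si Q\ \text{ in }\C[y],
\end{equation}
where $Q$ is a quadratic form.

If $c\ne0$, then $\xi$ has nonzero trace by \eqref{6.2}, so $r(f)=1$. This contradicts Theorem~\ref{T3}. So $c=0$, and $\si Q=0$ in $A$. By \eqref{6.1} with $j=3$, we have $Q=\sum_ib_iy_i^2$ with constants $b_i$. Then $\sum_i(\ell_i-b_i\si)y_i^2=0$. The monomials $y_ly_i^2$ are distinct for distinct pairs $(l,i)$, so $\ell_i=b_i\si$. Therefore $\xi=0$ on $X$.

\smallskip
(c) By the theorem of Kashiwara \cite{Ka} and Malgrange \cite{Ma}, for each $\al\in\R_f$ the number $e^{-2\pi i\al}$ is an eigenvalue of the Milnor monodromy of $f$ at some point of $f^{-1}(0)$. Proposition~\ref{P5.1} then gives $\al\in\frac12\Z$.\qed

\section{Proof of Corollary~\ref{C1}}\label{S10}
By Theorem~\ref{T3}, the number $r(f)$ is finite and exceeds $p+1$. This is (i), and (ii) follows by Lemma~\ref{L1.1}. Assertion (iii) follows from (ii), Theorem~\ref{T2}(c) and Lemma~\ref{L2.1}.\qed

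\section{Proof of Proposition~\ref{P1}}\label{S11}
Let $\OO$ be the ring of integers, and $\mathfrak p$ its maximal ideal. We integrate $|f|^s$ over $X(\OO)$ with total mass $1$. Fix $y\ne0$ with $\si(y)=0$, and let $j$ be the least valuation of its coordinates. The linear map $x\mapsto\sum_ix_iy_i^2$ sends $\OO^m$ onto $\mathfrak p^{2j}$, and $g(y)\in\mathfrak p^{3j}\subset\mathfrak p^{2j}$. So $f(x,y)$ is equidistributed in $\mathfrak p^{2j}$, and
$$\int_{\OO^m}|f(x,y)|^s\,|\ddd x|=q^{-2js}\,\frac{1-q^{-1}}{1-q^{-1-s}}.$$
The set of such $y$ has measure $(1-q^{1-m})\,q^{(1-m)j}$. Summing over $j\ges0$ gives \eqref{3}.

At a general point of the critical locus we have $I=\emptyset$ and $\tau_0\ne0$ in the proof of Proposition~\ref{P4.1}. There $G$ is a sum of $m+1$ squares, so $f$ is a sum of $m-1$ squares. The local Bernstein-Sato polynomial is then $(s+1)(s+\frac{m-1}2)$, and it divides $b_f(s)$.\qed

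\part{An explicit smaller example}
\noindent
A change of sign allows us to use two blocks only.

\section{Eleven variables}\label{S12}
Let $f$ be the restriction of
$$\textstyle\sum_{i=1}^6x_iy_i^2+y_1y_2y_3-y_4y_5y_6$$
to $\{y_1+\dots+y_6=0\}$. The proofs of Theorem~\ref{T2}(a) and (c) apply unchanged. In the proof of (b), only the vanishing of $c$ in \eqref{9.1} needs another argument. The operator
$$(\dd_{y_1}-\dd_{y_4})(\dd_{y_2}-\dd_{y_5})(\dd_{y_3}-\dd_{y_6})$$
annihilates $\si Q$ and each $\ell_iy_i^2$, and sends $g$ to $2$. So $c=0$.

Thus $f$ satisfies (LWH), no nonzero vector field of degree $0$ annihilates it, and $\frac{11}3\notin\R_f$. By Proposition~\ref{P6.1} we have $r(f)=2$, so that $[\om]\ne0$ and $t[\om]=0$ in $H_f$.

\renewcommand{\refname}{References\newline}
\end{document}
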